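# Exact correlation tests without a normal component: The converse of Fisher's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The classical test of independence refers the sample correlation coefficient to a null distribution found by Student and Fisher. This distribution is exact as soon as one of the two independent populations is normal. We show that the converse fails at every sample size, and even at any prescribed finite set of sample sizes. One population in the counterexample is explicit. The other may be taken symmetric and smooth, with compact support or with infinite mean. We also show that two symmetric populations for which the distribution is exact at infinitely many sample sizes must include a normal one. This requires no moment or density assumption.

## 1. Introduction

Normal sampling theory gives the correlation coefficient $r_n$ of two independent samples of size $n\ge3$ the density
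$$
\text{const}\cdot(1-r^2)^{(n-4)/2},\qquad -1<r<1. \tag{1.1}
$$
The formula was proposed by Student [13] and proved by Fisher [3]. Equivalently, the $t$-statistic for the slope in a simple regression has Student's distribution with $n-2$ degrees of freedom. Only one of the two populations needs to be normal ([9], Section 5.1). When neither is, the accuracy of (1.1) as an approximation has been studied at length [4, 6, 10, 11].

This leaves the converse question: if (1.1) holds exactly, must one of the populations be normal? Questions of this kind are a standard part of characterization theory [5]. They have been considered for the $t$-statistic [2, 8], for the ratio of two observations [12] and for the vector of studentized residuals [14]. For the correlation coefficient we have found neither a proof nor a counterexample in the literature, at any sample size.

Section 2 states the answer. No finite set of sample sizes forces normality, whereas among symmetric populations every infinite set does. Section 3 expresses (1.1) as an orthogonality relation between spherical harmonics and finds a population for which only finitely many relations remain. Section 4 extends the counterexample to the whole correlation matrix. Section 5 contains examples, and the deferred proofs are in Section 6.

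### 1.1. Notation

The following notation is used throughout. For spherical harmonics, see [1], Chapter 5.

| Symbol | Meaning |
|---|---|
| $\gamma,\ \varphi,\ Z$ | The standard normal law, its density and a variable with this law. |
| $\mathrm{He}_m$ | The monic Hermite polynomial, $\mathrm{He}_m\varphi=(-1)^m\varphi^{(m)}$. |
| $(a)_l$ | $a(a+1)\cdots(a+l-1)$. |
| $W,\ d$ | The hyperplane $\{\xi\in\mathbb R^n:\sum\xi_i=0\}$ and its dimension $d=n-1$. |
| $\Delta,\ \varphi_W$ | The Laplacian and the standard normal density on $W$. |
| $\sigma$ | The uniform law on the unit sphere of $W$. |
| $x^\circ$ | The orthogonal projection of $x\in\mathbb R^n$ on $W$. |
| $U(x)$ | The unit vector in the direction of $x^\circ$, with $U(x)=0$ if $x^\circ=0$. |
| $u_*$ | $U(1,0,\dots,0)=(d,-1,\dots,-1)/\sqrt{dn}$. |
| $\mathcal H_k$ | The homogeneous harmonic polynomials of degree $k$ on $W$, with the inner product of $L^2(\sigma)$. |
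| $\Pi_kF$ | The harmonic part of the homogeneous component of degree $k$ of a polynomial $F$ on $W$. |
| $p_k$ | The power sum $\sum_i\xi_i^k$. |
| $m_{t,s}$ | The sum of all monomials in $\xi_1,\dots,\xi_n$ having $t$ exponents equal to $2$, $2s$ equal to $1$, and the rest $0$. |

### 1.2. Setup and standing assumptions

A *population* is a non-degenerate probability law on $\mathbb R$. It is *symmetric* if it is symmetric about some point. Let $X=(X_1,\dots,X_n)$ and $Y=(Y_1,\dots,Y_n)$ be independent i.i.d. samples from populations $\mu$ and $\nu$, with $n\ge3$. When neither sample is constant,
$$
r_n=\langle U(X),U(Y)\rangle .
$$

**Definition 1.1 (Exact pair).** The pair $(\mu,\nu)$ is *exact at $n$* if, given that neither sample is constant, $r_n$ has the density (1.1). A set $\mathcal N\subset\{3,4,\dots\}$ *forces normality* in a class of populations if every pair from the class that is exact at all $n\in\mathcal N$ has a normal member.

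The conditioning has no effect for atomless populations. If $\mu$ is normal, then $U(X)$ has law $\sigma$, and $(\mu,\nu)$ is exact for all $\nu$ and $n$.

### 1.3. Comparison with earlier work

Three earlier lines of work are close to ours.

1. Pitman [11] computed the first four permutation moments of $r_n$. The third and fourth differ from their normal-theory values by products of one factor from each sample. Proposition 3.1 below extends this structure to all orders.
2. Gayen [4] approximated the law of $r_n$ for populations given by Edgeworth series. We also use a normal density times a polynomial, but keep all terms.
3. Zinger [14] proved that for $n\ge6$ the vector $U(X)$ is uniform only if $\mu$ is normal; see [5], Chapter 13. Bondesson [2] studied the converse of Student's theorem when the sample size varies. Our Theorem 2.2 is in the same spirit.

Zinger's hypothesis concerns the whole law of $U(X)$. Exactness concerns only the angle between $U(X)$ and $U(Y)$, so two non-uniform laws can compensate for each other.

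## 2. A dichotomy for exact pairs

For $0<\alpha\le1$, let $\mu_\alpha$ be the symmetric non-normal population with density
$$
(1-\alpha+\alpha x^2)\varphi(x).
$$
It is bimodal for $\alpha>1/3$. Our first result says that any law close to $\gamma$ can be corrected, on a bounded interval, into an exact partner of $\mu_\alpha$. The norm on measures is total variation. Both theorems of this section are proved in Section 6.

**Theorem 2.1.** *Let $\alpha\in(0,1)$ be transcendental and let $\mathcal N\subset\{3,4,\dots\}$ be finite. There exist $\delta>0$, a bounded interval $I$, and even $C^\infty$ functions $g_1,\dots,g_K$ supported in $I$ with the following property. If $\nu_0$ is a probability law with $\|\nu_0-\gamma\|<\delta$ and $\nu_0\ge\gamma/2$ on $I$, then for some $\theta\in\mathbb R^K$,*
$$
\nu=\nu_0+\sum_{i=1}^K\theta_i\,g_i(x)\,dx
$$
*is a population and $(\mu_\alpha,\nu)$ is exact at every $n\in\mathcal N$.*

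*In particular, $\nu$ can be chosen symmetric and non-normal, with a smooth density, and with either compact support or infinite absolute mean.*

**Theorem 2.2.** *Suppose that $(\mu,\nu)$ is exact at infinitely many sample sizes. Then one of the two populations has a finite fourth moment and kurtosis $3$, and is either normal or not symmetric.*

Together, the theorems give a complete answer for symmetric populations.

**Corollary 2.3.** *A set $\mathcal N\subset\{3,4,\dots\}$ forces normality in the class of symmetric populations if and only if it is infinite.*

**Remark 2.1.**

1. The same population $\mu_\alpha$, say with $\alpha=\pi/4$, serves for every finite $\mathcal N$. Only its partner depends on $\mathcal N$.
2. Theorem 2.1 settles the converse question for finite sets in the class of all populations. For infinite sets we do not settle the case left by Theorem 2.2, in which one population is asymmetric with kurtosis $3$.

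## 3. The correlation coefficient and spherical harmonics

### 3.1. Harmonic moments

Let $K_k(u,v)$ be the reproducing kernel of $\mathcal H_k$, homogeneous of degree $k$ in each variable. For $k\ge1$, define
$$
h_k(\mu,n)=\mathbf E\,K_k(U(X),\cdot)\in\mathcal H_k .
$$
If $U(X)$ has a density with respect to $\sigma$, then $h_k(\mu,n)$ is its component in $\mathcal H_k$.

**Proposition 3.1.** *The pair $(\mu,\nu)$ is exact at $n$ if and only if*
$$
\langle h_k(\mu,n),h_k(\nu,n)\rangle=\mathbf E\big[h_k(\mu,n)(U(Y))\big]=0\qquad\text{for all }k\ge1. \tag{3.1}
$$

*Proof.* For unit vectors, $K_k(u,v)$ is the orthogonal polynomial of degree $k$ for the weight (1.1), evaluated at $\langle u,v\rangle$. It vanishes if $u=0$ or $v=0$. A law on $[-1,1]$ is determined by its moments. Exactness is therefore equivalent to $\mathbf E K_k(U(X),U(Y))=0$ for all $k\ge1$. By independence and the reproducing property, this expectation equals both expressions in (3.1). $\square$

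Each $h_k(\mu,n)$ is invariant under permutations of the coordinates. Since $p_1=0$ on $W$, there are no non-zero invariant harmonics of degree $1$ or $2$. The invariant polynomials of degree $4$ are spanned by $p_4$ and $p_2^2$. Hence the invariant harmonics of degree $4$ are the multiples of
$$
H_4=\Pi_4p_4=p_4-c_np_2^2,\qquad c_n=\int p_4\,d\sigma=\frac{3(n-1)}{n(n+1)}. \tag{3.2}
$$
This polynomial is zero for $n=3$. In general,
$$
H_4(u_*)=\frac{d^2-d+1}{dn}-\frac{3d}{n(d+2)}=\frac{(d-1)(d-2)}{d(d+2)}, \tag{3.3}
$$
which is non-zero for $n\ge4$.

### 3.2. When does exactness reduce to finitely many conditions?

The conditions (3.1) are finite in number when $U(X)$ has a polynomial density. The next lemma produces such densities. Write $\tau_k=\int_W|x|^k\varphi_W(x)\,dx$.

**Lemma 3.2.** *Let $F$ be a polynomial on $W$. Consider the signed measure on $W$ with Laplace transform $F(\xi)e^{|\xi|^2/2}$. Its image under $x\mapsto x/|x|$ has a polynomial density with respect to $\sigma$. For $k\ge1$, the component of this density in $\mathcal H_k$ is*
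$$
\tau_k\sum_{l\ge0}\frac{(-1)^l(k/2)_l}{2^l\,l!\,(k+d/2)_l}\;\Pi_k(\Delta^lF). \tag{3.4}
$$

*Proof.* The measure has density $F(-\nabla)\varphi_W$. By linearity, it suffices to take $F=|\xi|^{2l}H$ with $H\in\mathcal H_k$ and $k\ge0$.

Let $\varphi_v$ be the centered normal density on $W$ with covariance $(1+v)I$. Since $H$ is harmonic,
$$
H(-\nabla)\varphi_v=(1+v)^{-k}H\varphi_v .
$$
The image of this measure on the sphere has density $(1+v)^{-k/2}\tau_kH$. Now differentiate $l$ times at $v=0$, using $\partial_v\varphi_v=\Delta\varphi_v/2$. The image of $F(-\nabla)\varphi_W$ then has density
$$
(-2)^l(k/2)_l\,\tau_kH . \tag{3.5}
$$
Since $\Delta^lF=4^l\,l!\,(k+d/2)_l\,H$, this agrees with (3.4). $\square$

The Laplace transform of $\mu_\alpha$ is $(1+\alpha t^2)e^{t^2/2}$. For a sample from $\mu_\alpha$, the lemma thus applies to the law of $X^\circ$ with
$$
F(\xi)=\prod_{i=1}^n(1+\alpha\xi_i^2)=\sum_{j=0}^n\alpha^jm_{j,0}. \tag{3.6}
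$$
It follows that $h_k(\mu_\alpha,n)=0$ unless $k=2j$, where
$$
2\le j\le n,\qquad (j,n)\ne(2,3). \tag{3.7}
$$

To solve the remaining conditions, we need these harmonics to be non-zero at the particular point $u_*$. This is the main technical step, and it is proved in Section 6.2.

**Proposition 3.3.** *For every $n\ge3$ and every $j$ satisfying (3.7), the function*
$$
A_{j,n}(\alpha)=h_{2j}(\mu_\alpha,n)(u_*)
$$
*is a non-zero polynomial in $\alpha$ with rational coefficients.*

### 3.3. Linearization at the normal law

For a permutation invariant $H\in\mathcal H_{2j}$, put
$$
G_H(x)=\mathbf E\,H\big(U(x,Z_2,\dots,Z_n)\big),
$$
where the $Z_i$ are independent standard normal variables. This function is bounded and even. The derivative at $\gamma$ of the map $\nu\mapsto\int H(U)\,d\nu^{\otimes n}$ is the functional $\eta\mapsto n\int G_H\,d\eta$.

**Lemma 3.4.** *Take finitely many distinct pairs $(j,n)$ with $j\ge1$ and $n\ge3$. For each, let $H_{j,n}$ be an invariant harmonic of degree $2j$ on $W\subset\mathbb R^n$ with $H_{j,n}(u_*)\ne0$. Then the functions $G_{H_{j,n}}$ and the constant $1$ are linearly independent in $L^2(\gamma)$.*

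*Proof.* Write $H=H_{j,n}$. Under the signed measure $\mathrm{He}_{2s}(x_1)\,\gamma^{\otimes n}(dx)$, the Laplace transform of $x^\circ$ is $\xi_1^{2s}e^{|\xi|^2/2}$. On $W$ we have $\xi_1=\sqrt{d/n}\,\langle\xi,u_*\rangle$. Consequently, $\Pi_{2j}\xi_1^{2j}$ is a non-zero multiple of $K_{2j}(u_*,\cdot)$, and
$$
\Delta^{s-j}\xi_1^{2s}=(d/n)^{s-j}\frac{(2s)!}{(2j)!}\,\xi_1^{2j},\qquad s\ge j.
$$
Lemma 3.2 gives, for all $s\ge1$,
$$
\frac{(-2)^s\,s!}{(2s)!}\int G_H\,\mathrm{He}_{2s}\,d\gamma
=C_{j,n}H(u_*)\Big(\frac dn\Big)^s\frac{\Gamma(s)}{\Gamma(s+d/2)}\cdot\frac{s(s-1)\cdots(s-j+1)}{(s+d/2)_j}, \tag{3.8}
$$
where $C_{j,n}\ne0$ does not depend on $s$.

Fix $n$. The rational functions of $s$ at the end of (3.8) are linearly independent: the one with index $j$ has a pole at $1-j-d/2$, and those with smaller index do not. A non-trivial combination of the right sides of (3.8) is therefore asymptotic to $C(1-1/n)^ss^\beta$ as $s\to\infty$, for some $C\ne0$ and $\beta\in\mathbb R$.

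In a combination involving several sample sizes, the largest one that occurs dominates. So the $G_{H_{j,n}}$ are linearly independent. They are all orthogonal to $1$, since $\int H\,d\sigma=0$. $\square$

*Summary.* For transcendental $\alpha$ and finite $\mathcal N$:

1. exactness of $(\mu_\alpha,\nu)$ on $\mathcal N$ amounts to finitely many polynomial equations in $\nu$;
2. the normal law solves them;
3. their derivatives at the normal law are linearly independent.

## 4. Extending exactness to the correlation matrix

Many tests in multivariate analysis depend only on the sample correlation matrix. They inherit the counterexample.

**Proposition 4.1.** *Let $(\mu,\nu)$ be an atomless pair that is exact at $n$. Take $n$ observations of a vector with $p\ge2$ independent coordinates. Suppose the first two coordinates have laws $\mu$ and $\nu$, and the others are normal. Then the sample correlation matrix has the same law as when all coordinates are normal.*

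*Proof.* The matrix is the Gram matrix of $U(X),U(Y),V_3,\dots,V_p$. The $V_i$ are independent with law $\sigma$, and are independent of $(X,Y)$. By rotation invariance, the conditional law of the matrix given $(X,Y)$ depends only on $r_n$. By exactness, $r_n$ has its normal-theory law. $\square$

In particular, the canonical correlations between two independent vectors can have their normal-theory joint law when neither vector is normal. To see this, put the first coordinate in one block and the second in the other.

## 5. Examples

**Example 1 (Three observations).** Let $n=3$, and use polar coordinates $(\rho,\vartheta)$ on $W$, with $\vartheta$ measured from $u_*$. Then
$$
m_{1,0}=\rho^2,\qquad m_{2,0}=\rho^4/4,\qquad m_{3,0}=\rho^6(1+\cos6\vartheta)/108. \tag{5.1}
$$
For $\mu_\alpha$, the angle of $U(X)$ has density $1+\frac49\alpha^3\cos6\vartheta$ with respect to $\sigma$.

Let $\nu$ have density $(1+a\,\mathrm{He}_2+b\,\mathrm{He}_4)\varphi$. Expand $\prod_i(1+a\xi_i^2+b\xi_i^4)$ using (5.1), and apply (3.5). The coefficient of $\cos6\vartheta$ in the density of $U(Y)$ is
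$$
\tfrac49\Big[a^3-3ab-6b(a^2-2b)+12ab^2-\tfrac{80}9b^3\Big].
$$
This vanishes for $b=27/235$ and $a=5b$. Hence the two non-normal densities
$$
x^2\varphi(x)\qquad\text{and}\qquad\frac{27x^4-27x^2+181}{235}\,\varphi(x)
$$
form an exact pair at $n=3$.

**Example 2 (Contamination).** Let $\eta$ be any probability law. Apply Theorem 2.1 to $\nu_0=(1-\varepsilon)\gamma+\varepsilon\eta$, with $\varepsilon>0$ small. The resulting $\nu$ equals $\nu_0$ outside $I$ and has the same singular part. An exact partner of $\mu_\alpha$ can therefore have atoms, Cauchy tails or a heavy tail on one side only.

**Example 3 (Populations of the same type).** Suppose that $\nu$ is an affine image of an atomless law $\mu$. Then $h_k(\nu,n)=\pm h_k(\mu,n)$. By Proposition 3.1, exactness at $n$ makes $U(X)$ uniform. For $n\ge6$, Zinger's theorem shows that $\mu$ is normal. So the use of two different types in Theorem 2.1 cannot be avoided.

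## 6. Proofs

### 6.1. Proof of Theorem 2.1

List the pairs $(j,n)$ with $n\in\mathcal N$ that satisfy (3.7) as $(j_i,n_i)$, $1\le i\le K$. Put $H^{(i)}=h_{2j_i}(\mu_\alpha,n_i)$. For a finite signed measure $\nu$, define
$$
\Psi_i(\nu)=\int H^{(i)}(U(y))\,\nu^{\otimes n_i}(dy).
$$
The integrands are bounded, so $\Psi=(\Psi_1,\dots,\Psi_K)$ is a continuous polynomial map in total variation norm. Also $\Psi(\gamma)=0$. By Proposition 3.1, a population $\nu$ is an exact partner of $\mu_\alpha$ on $\mathcal N$ if and only if $\Psi(\nu)=0$.

Since $\alpha$ is transcendental, Proposition 3.3 gives $H^{(i)}(u_*)\ne0$ for all $i$. By Lemma 3.4, the even functions $1,G_{H^{(1)}},\dots,G_{H^{(K)}}$ define linearly independent functionals on the even functions in $C_c^\infty(\mathbb R)$. We can therefore choose even $g_l\in C_c^\infty(\mathbb R)$ with
$$
\int g_l\,dx=0,\qquad n_i\int G_{H^{(i)}}\,g_l\,dx=\delta_{il}.
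$$
Let $I$ be a bounded interval containing their supports.

The map
$$
(\nu_0,\theta)\mapsto\Psi\Big(\nu_0+\sum_l\theta_lg_l\,dx\Big)
$$
vanishes at $(\gamma,0)$, and its derivative in $\theta$ there is the identity. The implicit function theorem gives a zero with $|\theta|=O(\|\nu_0-\gamma\|)$ for every $\nu_0$ near $\gamma$. If $\nu_0\ge\gamma/2$ on $I$ and $\delta$ is small, then $\nu\ge\gamma/4$ on $I$. Thus $\nu$ is a population.

For the last assertion, take $\nu_0$ to be a renormalized smooth even truncation of $\gamma$ far outside $I$. Alternatively, take a mixture of $\gamma$ with a small multiple of the standard Cauchy law. In both cases $\nu$ is symmetric and smooth, and it agrees with $\nu_0$ outside $I$. $\square$

### 6.2. Proof of Proposition 3.3

Formula (3.4) shows that $A_{j,n}$ is a polynomial in $\alpha$. Its coefficients are rational because $\tau_{2j}$ is an integer, $\Delta$ and $\Pi_{2j}$ are defined over $\mathbb Q$, and an even form with rational coefficients is rational at $u_*$.

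For $F$ homogeneous of degree $2j$, write $\Lambda(F)=(\Pi_{2j}F)(u_*)$. By (3.4) and (3.6), the coefficient of $\alpha^j$ is a non-zero multiple of $\Lambda(m_{j,0})$. If $j<n$, the coefficient of $\alpha^{j+1}$ is a non-zero multiple of $\Lambda(\Delta m_{j+1,0})$. Since $\Delta=\sum\partial_i^2-n^{-1}(\sum\partial_i)^2$,
$$
\Delta m_{j+1,0}=\frac{2d(n-j)}n\,m_{j,0}-\frac8n\,m_{j-1,1}.
$$
It therefore suffices to prove
$$
\Lambda(m_{j,0})\ne0,\qquad\text{or}\qquad j<n\ \text{ and }\ \Lambda(m_{j-1,1})\ne0. \tag{6.1}
$$

For $n=3$, only $j=3$ occurs, and (5.1) gives $\Lambda(m_{3,0})=1/108$. For $j=2$ and $n\ge4$, we have $m_{2,0}=(p_2^2-p_4)/2$, so (3.3) applies. From now on, $n\ge4$ and $j\ge3$.

*An integral representation.* We use Hobson's formula ([1], Chapter 5): if $F$ is homogeneous of degree $k$ and $d\ge3$, then
$$
F(\nabla)|x|^{2-d}=(-2)^k(d/2-1)_k\,(\Pi_kF)(x)\,|x|^{2-d-2k},\qquad x\in W\setminus\{0\}.
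$$
On $\mathbb R^n$, a Gaussian integration gives
$$
|x^\circ|^{2-d}=C\int_0^\infty\!\!\int_{\mathbb R}v^{d-3}\prod_{i=1}^n\varphi(vx_i-y)\,dy\,dv .
$$
Apply $\partial_1^{a_1}\cdots\partial_n^{a_n}$, with $\sum a_i=2j$, and evaluate at $x=(1,0,\dots,0)$. The resulting product of derivatives of $\varphi$ is even in $(v,y)$, so we may integrate over all real $v$ against $|v|^b$, where
$$
b=2j+d-3 .
$$
With $w(y)=\mathbf E|y+Z|^b$, we obtain
$$
\Lambda(\xi_1^{a_1}\cdots\xi_n^{a_n})=C'\int(-1)^{a_1}w^{(a_1)}(y)\prod_{i=2}^n\mathrm{He}_{a_i}(y)\,\varphi(y)^d\,dy,
$$
where $C'\ne0$ depends only on $j$ and $n$.

Put $g=y^2-1$ and group the monomials by the value of $a_1$. Up to non-zero factors, $\Lambda(m_{j,0})$ equals
$$
\int g^{j-1}\big[(n-j)gw+jw''\big]\varphi^d\,dy, \tag{6.2}
$$
and, with $t=j-1$, $\Lambda(m_{t,1})$ equals
$$
\int g^{t-1}\big[(d-j)y^2gw-2ygw'+ty^2w''\big]\varphi^d\,dy. \tag{6.3}
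$$

The function $w''=b(b-1)\mathbf E|y+Z|^{b-2}$ is positive, even and non-decreasing in $|y|$. Hence $0\le yw'\le y^2w''$. Gaussian integration by parts gives $w''+yw'=bw$, so $bw\le(1+y^2)w''$. We record the two bounds
$$
yw'\le y^2w'',\qquad gw\ge-w''/b. \tag{6.4}
$$

*Case 1: $j$ odd.* By (6.4), the bracket in (6.2) is at least $(j-(n-j)/b)\,w''$. This is positive because $n-j<b$. Since $j-1$ is even, the integral is positive.

*Case 2: $j$ even, $4\le j<n$ and $n\ge6$.* Here $t\ge3$ is odd. Integration by parts gives
$$
\int yg^tw'\varphi^d\,dy=\frac1d\int(g^tw')'\varphi^d\,dy .
$$
So the bracket in (6.3) may be replaced by
$$
(d-j)y^2gw+ty^2w''-\frac{4t}d\,yw'-\frac2d\,gw''.
$$
By (6.4), this is at least
$$
\frac{w''}d\Big[2+y^2\Big(t(d-4)-2-\frac{d(d-j)}b\Big)\Big].
$$
As $b>d$ and $j\ge4$, we have $d(d-j)/b\le d-4$. The coefficient of $y^2$ is thus at least $2(d-4)-2\ge0$. Since $t-1$ is even, the integral is positive.

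*A second representation.* It remains to treat $(j,n)=(4,5)$ and $j=n$ even. Let $\omega$ be uniform on the sphere $\{\omega\in\mathbb R^d:\sum\omega_l=0,\ |\omega|^2=dn\}$, and put
$$
z=(d,\,-1+\mathrm i\omega_1,\dots,-1+\mathrm i\omega_d).
$$
Then $\sum z_l=\sum z_l^2=0$, so $F(z)=(\Pi_{2j}F)(z)$ for $F$ homogeneous of degree $2j$.

The law of $z$ is invariant under the orthogonal maps of $W$ that fix $u_*$. The average of $\Pi_{2j}F$ over these maps is $\Lambda(F)$ times a fixed zonal harmonic. Hence
$$
\mathbf EF(z)\ne0\quad\Longrightarrow\quad\Lambda(F)\ne0. \tag{6.5}
$$

For $q\le d$, put $a_q=\mathbf E\prod_{l=1}^q(-1+\mathrm i\omega_l)^2$. Define integers $t_{q,l}$, with $t_{q,0}=1$, by
$$
\mathbf E\big[(1+\sqrt u\,Z)^2-du\big]^q=\sum_{l=0}^qt_{q,l}u^l . \tag{6.6}
$$
We claim that
$$
a_q=\sum_{l=0}^qt_{q,l}u_l,\qquad u_0=1,\quad u_l=\frac{n^l}{(n-2)\,n\,(n+2)\cdots(n+2l-4)}. \tag{6.7}
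$$

To see this, replace $\omega$ by a centered Gaussian vector $\zeta$ with covariance $u(dI-J)$, where $J$ is the all-ones matrix. The vector $\mathrm i\zeta$ has the same moments as $\mathrm i\zeta'+\sqrt u\,Z(1,\dots,1)$, where $\zeta'$ is independent of $Z$ and has i.i.d. $N(0,du)$ coordinates. So the Gaussian analogue of $a_q$ is (6.6).

Now $\zeta$ is isotropic on a space of dimension $n-2$, and
$$
\mathbf E|\zeta|^{2l}=(du)^l(n-2)\,n\cdots(n+2l-4).
$$
Passing from $\zeta$ to $\omega$ in the terms of degree $2l$ therefore replaces $u^l$ by $u_l$. This proves (6.7).

*Case 3: $(j,n)=(4,5)$.* For $q=3$ and $q=4$, the polynomials (6.6) are
$$
1+3u+21u^2-37u^3\qquad\text{and}\qquad1+12u+66u^2+20u^3+153u^4 .
$$
Also $(u_1,\dots,u_4)=(5/3,\,5/3,\,25/21,\,125/189)$. Thus $a_3=-64/21$ and $a_4=256$, and
$$
\mathbf E\,m_{4,0}(z)=a_4+64a_3=1280/21\ne0 .
$$

*Case 4: $j=n=2h$ with $h\ge2$.* Here $\mathbf E\,m_{n,0}(z)=d^2a_d$. Let $P=p^e$ be the largest prime power dividing $h$. We show that $u_l$ has positive $p$-adic valuation for $1\le l\le d$. Then (6.7) gives $a_d\equiv1\pmod p$, and so $a_d\ne0$.

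We have $u_1=h/(h-1)$ and
$$
u_{L+2}=\frac{h^{L+1}}{(h-1)\prod_{i=1}^L(h+i)},\qquad0\le L\le2h-3 .
$$
Since $p$ does not divide $h-1$, it is enough to show that the $p$-part of $\prod_{i=1}^L(h+i)$ is less than $P^{L+1}$.

If $L<P$, this $p$-part equals that of $L!$, which is at most $p^L$.

Suppose that $L\ge P$. Then $P\ge3$, because $P=2$ forces $h=2$ and $L\le1$. We use a device familiar from Erdős's work on products of consecutive integers. Remove a factor $h+i_0$ of largest valuation. Every other factor $h+i$ has valuation at most that of $i-i_0$. The $p$-part of the remaining product therefore divides $(L-1)!$, and is at most
$$
p^{(L-1)/(p-1)}\le P^{(L-1)/2}.
$$
There are at most $(P+1)/2$ primes up to $P$, so $h\le P^{(P+1)/2}$. The removed factor is less than $3h\le P^{(P+3)/2}$. The full $p$-part is thus less than $P^{(L+P)/2+1}\le P^{L+1}$.

In view of (6.5), this establishes (6.1) in all cases. $\square$

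### 6.3. Proof of Theorem 2.2

For $n\ge4$, both $h_4(\mu,n)$ and $h_4(\nu,n)$ are multiples of $H_4$. By Proposition 3.1, exactness at $n$ makes one of them zero. After interchanging $\mu$ and $\nu$ if necessary, we have $\mathbf EH_4(U(X))=0$ for all $n$ in an infinite set $\mathcal N'$. Limits in $n$ are taken along this set.

Put $T(x)=p_4(U(x))\in[0,1]$, and let subscripts on $\mathbf E$ indicate the population sampled. By (3.2),
$$
\mathbf E_\gamma T=c_n,\qquad\mathbf E_\mu T=c_n\,\mathbf P(U(X)\ne0).
$$
As $\mu$ is non-degenerate, for some $c>0$,
$$
\mathbf E_\mu T-\mathbf E_\gamma T=O(e^{-cn}). \tag{6.8}
$$

*Step 1: the fourth moment is finite.* Realize all samples as initial segments of one i.i.d. sequence. The variable $nT(X)$ is the fourth moment of the standardized empirical law, and its mean is at most $nc_n<3$. By Fatou's lemma, it suffices to show that $\int x^4d\mu=\infty$ implies $nT(X)\to\infty$ almost surely.

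If the variance is finite, this follows from the strong law. Otherwise, the sample variance tends to infinity almost surely, while the empirical laws remain tight. Every weak limit point of the standardized empirical laws is then a point mass. These laws have variance $1$, so their fourth moments cannot stay bounded along any subsequence.

*Step 2: the kurtosis is $3$.* We may now assume that $\mu$ has mean $0$ and variance $1$. Let $y$ have $n-1$ or $n$ independent coordinates, each with law $\mu$ or $\gamma$. Put $S_q=\sum_l(y_l-\bar y)^q$ and $S=S_2$.

We have $S\ge\sum_l(y_{2l-1}-y_{2l})^2/2$. This is a sum of at least $(n-2)/2$ independent non-negative terms with mean $1$. Truncation and Hoeffding's inequality give, after decreasing $c$,
$$
\mathbf P(S<n/4)=O(e^{-cn}), \tag{6.9}
$$
uniformly in the choice of the coordinate laws.

For $y=X$, on the event $\{S\ge n/4\}$ we have $nT(X)\le256\,n^{-1}\sum X_l^4$. These averages are uniformly integrable. Off the event, $nT(X)\le n$. Hence $\mathbf E_\mu(nT)\to\int x^4d\mu$, and (6.8) gives $\int x^4d\mu=3$.

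*Step 3: higher moments.* Assume now that $\mu$ is symmetric. Let $r\ge3$, and suppose that the moments of $\mu$ up to order $2r-2$ are finite and equal those of $\gamma$. We prove the same for order $2r$.

Lindeberg's replacement method [7] gives
$$
\mathbf E_\mu T-\mathbf E_\gamma T=\sum_{i=1}^n\mathbf E\int T(x,y^{(i)})\,(\mu-\gamma)(dx). \tag{6.10}
$$
Here $y^{(i)}$ has $n-1$ independent coordinates, of which $i-1$ have law $\mu$ and the rest have law $\gamma$. For $y\in\mathbb R^{n-1}$ with $S>0$, and $z=(x-\bar y)/\sqrt S$, direct expansion yields
$$
T(x,y)=\frac{(d^4+d)n^{-4}z^4+6n^{-2}z^2-4n^{-1}S_3S^{-3/2}z+S_4S^{-2}}{(1+dz^2/n)^2}. \tag{6.11}
$$

Put $f_y(u)=T(\sqrt n\,u,y)$ and $f_0(u)=u^4/(1+u^2)^2$. Let $\|f\|_*$ be the largest of the supremum norms of $f,f',\dots,f^{(2r)}$. Since $|S_3|\le S^{3/2}$ and $S_4\le S^2$, formula (6.11) shows that $\|f_y\|_*$ is uniformly bounded on $\{S\ge n/4\}$.

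For $y=y^{(i)}$, we have $S/n\to1$, $\bar y\to0$ and $S_4/S^2\to0$ in probability, uniformly in $i$. The function $f_0$ has a finite limit at infinity, where its derivatives vanish. So (6.11) and bounded convergence give
$$
\max_i\mathbf E\big[\|f_{y^{(i)}}-f_0\|_*\,;\ S\ge n/4\big]\to0. \tag{6.12}
$$

Let $Rf$ be the even part of $f$ minus the Taylor polynomial of that even part of degree $2r-2$ at $0$. By symmetry and the induction hypothesis,
$$
\int f(x/\sqrt n)\,d(\mu-\gamma)=\int(Rf)(x/\sqrt n)\,d(\mu-\gamma).
$$
Taylor's theorem and a geometric series give, respectively,
$$
|Rf(u)|\le C_r\|f\|_*\frac{u^{2r}}{1+u^2},\qquad
Rf_0(u)=(-1)^ru^{2r}\,\frac{r-1+(r-2)u^2}{(1+u^2)^2}.
$$

Define
$$
J_n=\int\frac{x^{2r}}{1+x^2/n}\,d\mu,
$$
which is finite by the induction hypothesis. Multiply (6.10) by $n^{r-1}$, and use (6.8), (6.9) and (6.12). We obtain
$$
\int x^{2r}\,\frac{r-1+(r-2)x^2/n}{(1+x^2/n)^2}\,d(\mu-\gamma)=o(1+J_n). \tag{6.13}
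$$

The integral against $\mu$ in (6.13) is at least $(r-2)J_n$, and the integral against $\gamma$ is bounded. Thus $J_n$ is bounded, and monotone convergence gives $\int x^{2r}d\mu<\infty$. Dominated convergence in (6.13) now yields
$$
\int x^{2r}d\mu=\int x^{2r}d\gamma .
$$

By induction, $\mu$ has all the moments of $\gamma$, and hence $\mu=\gamma$. $\square$
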